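\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\tp}{\operatorname{Tp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\PP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Toeplitz liftings for arbitrary moderate weights]{Toeplitz liftings for
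modulation spaces with arbitrary moderate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lifting theorems for Toeplitz operators on modulation spaces without
the GRS condition. For every moderate weight $\omega_0$ we construct a window
$\phi$ and weights $a\asymp\omega_0$ and $b\asymp1/\omega_0$ such that
$\tp_\phi(a)$ is an isomorphism from $M^{p,q}_{(\omega)}$ onto
$M^{p,q}_{(\omega/\omega_0)}$, with inverse $\tp_\phi(b)$, simultaneously for
all moderate weights $\omega$ and all $p,q\in(0,\infty]$. The window depends
only on the exponential rate of $\omega_0$.

We also show that $\tp_\phi(\omega_0)$ itself is such an isomorphism, for every
non-zero window in $\Sigma_1$, when $\log\omega_0$ is Lipschitz and its second
differences vanish at infinity. For radial weights and the Gaussian window the
condition on second differences is necessary.
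\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{sec0}

A lifting is an explicit isomorphism which changes the weight of a function
space. The model case is $(1-\Delta)^{s/2}$, which lowers the order of a Sobolev
space by $s$. For the modulation space $M^{p,q}_{(\omega)}$ the weight lives on
the phase space, and the natural candidate is the Toeplitz operator
$\tp_\phi(\omega_0)$. It takes the short-time Fourier transform with window
$\phi$, multiplies by $\omega_0$, and transforms back. This operator is
continuous from $M^{p,q}_{(\omega)}$ to $M^{p,q}_{(\omega/\omega_0)}$ whenever
$\omega$ and $\omega_0$ belong to the class $\PP_E$ of moderate weights and
$\phi$ belongs to the Gelfand-Shilov space $\Sigma_1$. (The notation is
explained in Section \ref{sec1}.) The difficulty is to invert it.

Gr\"ochenig and Toft proved invertibility for polynomially moderate weights in
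\cite{GT1}. In \cite{GT2} they treated weights which satisfy the
Gelfand-Raikov-Shilov (GRS) condition, with $\omega_0$ radial in each pair
$(x_j,\xi_j)$. The main theorem of Abdeljawad, Coriasco and Toft \cite{ACT}
removes the radial symmetry and allows all $p,q\in(0,\infty]$. Its largest
weight class is the GRS class $\PP^0_E$, which consists of the weights such that
\begin{equation}\label{Eq:Rate}
\omega(X+Y)\lesssim\omega(X)e^{r|Y|},\qquad X,Y\in\rr{2d},
\end{equation}
for \emph{every} $r>0$. More general spaces and windows were later considered by
Toft, Pfeuffer and Teofanov \cite{TPT}, and abstract frame multipliers by Balazs
and Gr\"ochenig \cite{BG}.

These results rest on non-commutative versions of Wiener's lemma, and Wiener's
lemma fails for exponential weights \cite{Gw}. A general moderate weight
satisfies \eqref{Eq:Rate} only for \emph{some} $r$; we then write
$\omega\in\PP_{[r]}$. One cannot simply replace $\PP_E^0$ by $\PP_E$ in the
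theorem of \cite{ACT}, see Example \ref{Ex:Fail}.\footnote{A corollary in the
December 2017 arXiv version of \cite{ACT} is stated for the classes
$\PP_{E,s}$ with $s\ge1$, and $\PP_{E,1}=\PP_E$. It is derived there from a
theorem which requires $s>1$, and Example \ref{Ex:Fail} shows that it does not
hold for $s=1$.} On the other hand, equivalent weights define the same
modulation spaces, so we are free to choose the symbol within the equivalence
class of $\omega_0$. Our main result shows that with a suitable symbol and
window, no growth condition is needed at all.

\begin{thm}\label{Thm:Main}
For every $r>0$ there is a window $\phi\in\Sigma_1(\rr d)$ with the following
property. If $\omega_0\in\PP_{[r]}$, then there are real-analytic weights
$a\asymp\omega_0$ and $b\asymp1/\omega_0$ such that $\tp_\phi(a)$ is an
isomorphism from $M^{p,q}_{(\omega)}(\rr d)$ onto
$M^{p,q}_{(\omega/\omega_0)}(\rr d)$, with inverse $\tp_\phi(b)$, for every
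$\omega\in\PP_E$ and all $p,q\in(0,\infty]$.
\end{thm}

Thus every moderate weight is lifted by one Toeplitz operator, which works on
the whole scale of modulation spaces and whose inverse is again a Toeplitz
operator. The proof has three steps.
\begin{enumerate}
\item Write $\omega_0\asymp e^h$ with $h$ Lipschitz, and let $\Phi$ be the
Gaussian. The operator $\exp(\tp_\Phi(h))$ lifts all moderate weights, and its
phase space kernel decays like $\exp(-c|X|\log^{1/2}|X|)$ off the diagonal.

\item There is a window in $\Sigma_1$ whose ambiguity function is zero-free in a
prescribed complex tube and is bounded below there by
$c\exp(-C|X|\log^{1/3}|X|)$.

\item Since $\frac13<\frac12$, division by this ambiguity function turns
$\exp(\tp_\Phi(h))$ into a Toeplitz operator. Its symbol is equivalent to $e^h$
if $h$ has first been smoothed on a large scale.
\end{enumerate}

The idea of exponentiating the logarithm of the weight is due to Bony and Chemin
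\cite{BC}, and \cite{ACT} develops it for pseudo-differential operators of Gevrey
type. In (1) we use a direct version which gives the required decay rate. The
role of zeros of ambiguity functions for Toeplitz quantization is well known, see
\cite{GJM,LS}. The window in (2) is a deformation of the function
$\exp(at-be^t)$, whose ambiguity function was found to have no real zeros by
Gr\"ochenig, Jaming and Malinnikova \cite{GJM}. That function does not belong to
$\Sigma_1$.

Our second result concerns arbitrary windows. For a real function $h$ on
$\rr{2d}$ let
$$
\delta_h(X)=\sup_{|Y|\le1}|h(X+Y)+h(X-Y)-2h(X)|,
$$
and let $\Lip_r$ be the set of real functions with Lipschitz constant at most $r$.

\begin{thm}\label{Thm:Flat}
Let $\phi\in\Sigma_1(\rr d)\setminus0$ and $r>0$. There is an $\ep>0$ such that
if $h\in\Lip_r$ and $\limsup_{|X|\to\infty}\delta_h(X)<\ep$, then $\tp_\phi(e^h)$
is an isomorphism from $M^{p,q}_{(\omega)}(\rr d)$ onto
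$M^{p,q}_{(\omega e^{-h})}(\rr d)$ for every $\omega\in\PP_{[r]}$ and all
$p,q\in(0,\infty]$.
\end{thm}

It follows that for every window and every pair $\omega,\omega_0\in\PP_E$, an
explicit smoothing of $\omega_0$ gives a Toeplitz lifting. It also follows that
weights such as $e^{t|X|}$, $t\in\mathbf R$, lift all moderate weights without
any modification (Corollary \ref{Cor:Flat}). For radial weights we obtain a
characterization.

\begin{thm}\label{Thm:Radial}
Let $h$ be a radial Lipschitz function on $\rr{2d}$. Then $\tp_\Phi(e^h)$ is an
isomorphism from $M^2_{(\omega)}(\rr d)$ onto $M^2_{(\omega e^{-h})}(\rr d)$ for
every $\omega\in\PP_E$, if and only if $\delta_h(X)\to0$ as $|X|\to\infty$.
\end{thm}

The necessity comes from complex zeros of a Fourier-Laplace transform. Christ
\cite{Ch} used such zeros to limit the off-diagonal decay of Bergman kernels.

Two questions are not settled here. We do not know whether one window can serve
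for all $r$ in Theorem \ref{Thm:Main}, nor whether a different construction of
the symbol would permit the Gaussian window.

Section \ref{sec1} collects notation and standard facts, and Section \ref{sec2}
introduces the kernel classes which we use in place of a symbolic calculus. The
one-parameter groups are constructed in Section \ref{sec3}. Theorems
\ref{Thm:Main} and \ref{Thm:Flat} are proved in Sections \ref{sec4} and
\ref{sec5}. Section \ref{sec6} contains examples and the proof of Theorem
\ref{Thm:Radial}. The window is constructed in the Appendix.

\section{Preliminaries}\label{sec1}

The standard facts quoted in this section can be found in \cite{G,T,TPT}. We
write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if
$A\lesssim B\lesssim A$.

\subsection{Weight functions}
A weight is a positive function $\omega$ on $\rr{2d}$ such that $\omega$ and
$1/\omega$ belong to $L^\infty_{loc}$. The moderate weights are exactly the
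elements of $\PP_E=\bigcup_{r>0}\PP_{[r]}$, see \cite{Gw}.

Fix $\chi\in C_0^\infty(\rr{2d})$ with $\chi\ge0$ and $\int\chi=1$, and put
$\chi_R=R^{-2d}\chi(\cdo/R)$. For $\omega_0\in\PP_{[r]}$ let
$$
h_0(X)=\inf_Y\big(\log\omega_0(Y)+r|X-Y|\big),\qquad h_R=h_0*\chi_R .
$$
Then $h_0\in\Lip_r$, and $h_0-\log\omega_0$ is bounded by \eqref{Eq:Rate}.
Moreover $|h_R-h_0|\lesssim rR$, and the second derivatives of $h_R$ are
$O(r/R)$. Hence
\begin{equation}\label{Eq:Smoothing}
h_R\in\Lip_r,\qquad e^{h_R}\asymp\omega_0,\qquad \sup\delta_{h_R}\le Cr/R,
\end{equation}
where $C$ depends only on $\chi$.

\begin{lemma}\label{Lemma:Flat}
Let $h_n\in\Lip_r$, $h_n(0)=0$, and suppose that $\delta_{h_n}\to0$ pointwise.
Then a subsequence converges locally uniformly to a linear form $\ell$ with
$|\ell|\le r$.
\end{lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem a subsequence converges to some $\ell\in\Lip_r$
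with $\ell(0)=0$ and $\delta_\ell=0$. Such a function is affine on every line,
and hence linear.
\end{proof}

\subsection{Gelfand-Shilov spaces}
The space $\Sigma_1=\Sigma_1(\rr d)$ consists of all $f$ such that $f$ and
$\widehat f$ are $O(e^{-\rho|\cdo|})$ for every $\rho>0$. Equivalently, $f$
extends to an entire function which decays faster than every exponential in each
tube $|\im z|\le C$. The dual space is denoted by $\Sigma_1'$, and $(\cdo,\cdo)$
is the extension of the $L^2$ form.

For $X=(x,\xi)$ and $Y=(y,\eta)$ let
$\sigma(X,Y)=\langle y,\xi\rangle-\langle x,\eta\rangle$, and set
$$
f_X(t)=\pi(X)f(t)=e^{i\langle t-x/2,\xi\rangle}f(t-x),\qquad
d\mu(X)=(2\pi)^{-d}\,dX.
$$
Then $\pi(X)\pi(Y)=e^{i\sigma(X,Y)/2}\pi(X+Y)$, and Moyal's identity reads
\begin{equation}\label{Eq:Moyal}
\int(f,\psi_X)(\phi_X,g)\,d\mu(X)=(f,g)(\phi,\psi).
\end{equation}
On $\Sigma_1$, the map $X\mapsto\pi(X)$ extends holomorphically to $\cc{2d}$. In
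particular, the \emph{ambiguity function} $A_\phi(Z)=(\pi(-Z)\phi,\phi)$ of
$\phi\in\Sigma_1$ is entire.

Let $\Phi(t)=\pi^{-d/4}e^{-|t|^2/2}$ and $\cV f(X)=(f,\Phi_X)$. We have
\begin{equation}\label{Eq:Gauss}
K_I(X,Y)\equiv(\Phi_Y,\Phi_X)=e^{i\sigma(Y,X)/2}e^{-\langle X-Y,X-Y\rangle/4}.
\end{equation}
Let $\cF$ be the Fr\'echet space of continuous functions on $\rr{2d}$ which are
$O(e^{-\rho|\cdo|})$ for every $\rho$. The integral operator $P$ with kernel
$K_I$ (with respect to $\mu$) is a continuous projection on $\cF$, and $\cV$ is an
isomorphism from $\Sigma_1$ onto $P\cF$. Similarly, $\cV$ identifies $\Sigma_1'$
with the functions $F=PF$ of at most exponential growth.

\subsection{Modulation spaces}
For $\omega\in\PP_E$ and $p,q\in(0,\infty]$, the space $M^{p,q}_{(\omega)}$
consists of all $f\in\Sigma_1'$ such that
$\|f\|_{M^{p,q}_{(\omega)}}=\|\omega\cV f\|_{L^{p,q}}$ is finite. Here the $L^p$
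norm is taken in $x$ and the $L^q$ norm in $\xi$. Replacing $\Phi$ by any
$\phi\in\Sigma_1\setminus0$ gives an equivalent quasi-norm. With $Q=[0,1]^{2d}$ we
also have
\begin{equation}\label{Eq:Amalgam}
\|f\|_{M^{p,q}_{(\omega)}}\asymp
\Big\|\Big\{\sup_{j+Q}|\omega\cV f|\Big\}_{j\in\mathbf Z^{2d}}\Big\|_{\ell^{p,q}},
\end{equation}
see \cite{GS} and, for general moderate weights, \cite{TPT}. The space
$M^2_{(\omega)}=M^{2,2}_{(\omega)}$ is a Hilbert space in which $\Sigma_1$ is
dense, and its dual with respect to $(\cdo,\cdo)$ is $M^2_{(1/\omega)}$.

\subsection{Toeplitz operators}
Let $\phi\in\Sigma_1\setminus0$, and let $a$ be a measurable function of at most
exponential growth. The formula
$$
(\tp_\phi(a)f,g)=\int a(X)(f,\phi_X)(\phi_X,g)\,d\mu(X)
$$
defines a continuous operator on $\Sigma_1$ and on $\Sigma_1'$. We have
$\tp_\phi(a)^*=\tp_\phi(\overline a)$ and $\cV\tp_\Phi(a)f=P(a\cV f)$. If
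$\tau_WT=\pi(W)^*T\pi(W)$, then
\begin{equation}\label{Eq:Cov}
\tau_W\tp_\phi(a)=\tp_\phi(a(\cdo+W)).
\end{equation}
Since $e^{i\sigma(Z,X)}(f,\phi_X)=(f_Z,(\phi_Z)_X)$, Moyal's identity gives
\begin{equation}\label{Eq:Characters}
\tp_\phi(e^{i\sigma(Z,\cdo)})=A_\phi(Z)\pi(Z)
\end{equation}
for real $Z$, and hence for all $Z\in\cc{2d}$.

For a real linear form $\ell=\sigma(H,\cdo)$ we put $\cE_\ell=\pi(-iH)$. The
operators $\cE_{t\ell}$, $t\in\mathbf R$, are symmetric and form a group on
$\Sigma_1$. Hence \eqref{Eq:Characters} gives
\begin{equation}\label{Eq:Exp}
\tp_\phi(e^\ell)=c_\phi(\ell)\cE_\ell,\qquad
c_\phi(\ell)=A_\phi(-iH)=\|\cE_{-\ell/2}\phi\|_{L^2}^2>0 .
\end{equation}
The function $c_\phi$ is continuous, and $c_\Phi(\ell)=e^{|\ell|^2/4}$.

\section{Operators with exponentially localized kernels}\label{sec2}

For a continuous operator $T:\Sigma_1\to\Sigma_1'$ let
$K_T(X,Y)=(T\Phi_Y,\Phi_X)$. Then
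\begin{equation}\label{Eq:Kernel}
\cV(Tf)(X)=\int K_T(X,Y)\cV f(Y)\,d\mu(Y).
\end{equation}
A continuous function $K$ of at most exponential growth is such a kernel if and
only if $K=K_I\circ K\circ K_I$, where $\circ$ is the composition of integral
kernels. We note that $|K_{\tau_WT}(X,Y)|=|K_T(X+W,Y+W)|$.

\begin{defn}
Let $\rho>0$, $m\in\PP_E$ and $w_\rho(X)=e^{\rho|X|}(1+|X|)^{2d+1}$. Then
$\cA_\rho(m)$ is the Banach space of all $T$ such that
$$
\|T\|_{\rho,m}=\sup_{X,Y}\frac{|K_T(X,Y)|\,w_\rho(X-Y)}{m(Y)}<\infty .
$$
\end{defn}

For $T\in\cA_\rho(m)$ we use \eqref{Eq:Kernel} to define $Tf$ whenever
$m|\cV f|\lesssim e^{\rho|\cdo|}$. All compositions below are given by absolutely
convergent integrals, so they correspond to compositions of kernels.

\begin{lemma}\label{Lemma:Classes}
Let $0<r<\rho$, $m\in\PP_E$, $\phi\in\Sigma_1$ and $p,q\in(0,\infty]$.
\begin{enumerate}
\item If $\omega\in\PP_{[r]}$, then every $T\in\cA_\rho(m)$ is continuous from
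$M^{p,q}_{(\omega m)}$ to $M^{p,q}_{(\omega)}$.

\item $\|ST\|_{\rho,m}\le C_d\|S\|_{\rho,1}\|T\|_{\rho,m}$. If $m\in\PP_{[r]}$ and
$T\in\cA_\rho(m)$, then $T^*\in\cA_{\rho-r}(m)$.

\item If $|a|\lesssim m$, then $\tp_\phi(a)\in\cA_\lambda(m)$ for every $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eq:Kernel} and \eqref{Eq:Rate},
\begin{equation}\label{Eq:Conv}
|\omega\cV(Tf)|\lesssim e^{-(\rho-r)|\cdo|}*|\omega m\cV f| .
\end{equation}
Taking suprema over unit cubes gives the same inequality for the sequences in
\eqref{Eq:Amalgam}. The quasi-norm of $\ell^{p,q}$ is translation invariant, and
its power of order $\min(1,p,q)$ is subadditive. Hence convolution with an
exponentially decaying sequence is bounded on $\ell^{p,q}$, and (1) follows.

Assertion (2) follows from $w_\rho^{-1}*w_\rho^{-1}\lesssim w_\rho^{-1}$ and
$m(X)\lesssim m(Y)e^{r|X-Y|}$. For (3), we use that the kernel equals
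$\int a(Z)(\Phi_Y,\phi_Z)(\phi_Z,\Phi_X)\,d\mu(Z)$, and that
$|(\phi_Z,\Phi_X)|\le C_\lambda e^{-\lambda|X-Z|}$ for every $\lambda$.
\end{proof}

\section{One-parameter groups generated by Toeplitz operators}\label{sec3}

From now on we write $\Theta_\kappa(X)=|X|(\log(e+|X|))^\kappa$.

\begin{prop}\label{Prop:Group}
Let $h\in\Lip_r$. For every $f\in\Sigma_1$, the problem
$$
\partial_tu=\tp_\Phi(h)u,\qquad u(0)=f,
$$
has a unique solution $u\in C^1(\mathbf R;\Sigma_1)$. The operator
$U(h):f\mapsto u(1)$ has the following properties.
\begin{enumerate}
\item $U(th)U(t'h)=U((t+t')h)$ for $t,t'\in\mathbf R$, and $U(h)$ is symmetric.

\item $\tau_WU(h)=U(h(\cdo+W))$, $U(h+c)=e^cU(h)$ for real constants $c$, and
$U(\ell)=\cE_\ell$ for linear forms $\ell$.

\item There is a constant $C$, depending only on $r$ and $d$, such that
$$
|K_{U(h)}(X,Y)|\le Ce^{h(Y)}e^{-\Theta_{1/2}(X-Y)/3}.
$$

\item If $h_n\in\Lip_r$ and $h_n\to h$ pointwise, then $K_{U(h_n)}\to K_{U(h)}$
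pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $h$ as a multiplication operator on $\cF$, and write
$$
PhP+(I-P)h(I-P)=h+B,\qquad B=2PhP-Ph-hP .
$$
The integral kernel of $B$ is
$$
\int\big(2h(Z)-h(X)-h(Y)\big)K_I(X,Z)K_I(Z,Y)\,d\mu(Z).
$$
By \eqref{Eq:Gauss} its modulus is at most
$Cr(1+|X-Y|)e^{-|X-Y|^2/8}\lesssim e^{-|X-Y|^2/10}$.

For $\rho>0$ and $Y\in\rr{2d}$, consider the Banach space of continuous functions
with finite norm $\sup_Xe^{\rho|X-Y|}|F(X)|$. On this space
$B_t=e^{-th}Be^{th}$ depends continuously on $t$ in operator norm, and
$$
\|B_t\|\lesssim\int e^{(\rho+r|t|)|Z|-|Z|^2/10}\,dZ\lesssim e^{3(\rho+r|t|)^2}.
$$
Thus the equation $G'=B_tG$ has a unique solution for each initial value, and the
solution is given by the Picard series. If $G(0)\in\cF$, then the solutions for
different $\rho$ agree. Consequently $F(t)=e^{th}G(t)$ is the unique solution in
$C^1(\mathbf R;\cF)$ of $F'=(h+B)F$ with $F(0)=G(0)$.

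The operator $h+B$ commutes with $P$, so by uniqueness the flow preserves
$P\cF$. On $P\cF$ we have $h+B=PhP$, which corresponds to $\tp_\Phi(h)$ under
$\cV$. This proves existence and uniqueness.

The group law and the first two identities in (2) follow from uniqueness and
\eqref{Eq:Cov}. The function $t\mapsto(U((1-t)h)f,U(th)g)$ has derivative zero, so
$U(h)$ is symmetric. Differentiating
$\tp_\Phi(e^{t\ell})=e^{t^2|\ell|^2/4}\cE_{t\ell}$ at $t=0$ shows that
$\tp_\Phi(\ell)$ generates the group $\cE_{t\ell}$. This gives (1) and (2).

For (3), take $G(0)=K_I(\cdo,Y)$, which has norm $e^{\rho^2}$. The Picard series
gives
$$
|K_{U(h)}(X,Y)|\le e^{h(X)}\exp\big(\rho^2+Ce^{6\rho^2}-\rho|X-Y|\big),
\qquad\rho>0,
$$
with $C=C(r,d)$. Choose $\rho$ such that $e^{6\rho^2}=e+|X-Y|$. Since
$h(X)\le h(Y)+r|X-Y|$ and $6^{-1/2}>1/3$, we obtain (3).

Finally, all bounds above are uniform on $\Lip_r$. Hence (4) follows by dominated
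convergence in each term of the Picard series.
\end{proof}

\section{Lifting of all moderate weights by one Toeplitz operator}\label{sec4}

In this section we show that $U(h)$ is a Toeplitz operator. The window is provided
by the following result, which is proved in the Appendix.

\begin{prop}\label{Prop:Window}
For every $\rho>0$ there are $\phi\in\Sigma_1(\rr d)$ and $c,C>0$ such that
\begin{equation}\label{Eq:Lower}
|A_\phi(Z)|\ge c\,e^{-C\Theta_{1/3}(\re Z)},\qquad Z\in\cc{2d},\ |\im Z|\le\rho .
\end{equation}
\end{prop}

\begin{lemma}\label{Lemma:Division}
Let $\rho>r>0$, and let $\phi$ satisfy \eqref{Eq:Lower}. To every operator $T$
such that
\begin{equation}\label{Eq:FastKernel}
|K_T(X,Y)|\le C_0e^{h(Y)}e^{-\Theta_{1/2}(X-Y)/3}
\end{equation}
for some $h\in\Lip_r$ and $C_0>0$, one can assign, linearly in $T$, a
real-analytic function $a_T$ with the following properties.
\begin{enumerate}
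\item $T=\tp_\phi(a_T)$ and $|a_T|\le CC_0e^h$, where $C=C(\phi,r,\rho)$.

\item $a_{\tau_WT}=a_T(\cdo+W)$.

\item If $T_n$ and $T$ satisfy \eqref{Eq:FastKernel} with the same $C_0$ and with
functions in $\Lip_r$ which vanish at $0$, and if $K_{T_n}\to K_T$ pointwise, then
$a_{T_n}(0)\to a_T(0)$.

\item $a_{\cE_\ell}=e^\ell/c_\phi(\ell)$ when $|\ell|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_Yf=(f,\Phi)\Phi_Y$. By \eqref{Eq:Moyal} we have
$R_Y=\int K_I(Z,Y)\pi(Z)\,d\mu(Z)$ in the weak sense. Hence
\eqref{Eq:Characters} shows that $R_Y=\tp_\phi(k_Y)$, where
$$
k_Y(X)=\int\frac{K_I(Z,Y)}{A_\phi(Z)}\,e^{i\sigma(Z,X)}\,d\mu(Z).
$$
By \eqref{Eq:Gauss} and \eqref{Eq:Lower}, the integrand is holomorphic in $Z$ and
has Gaussian decay in the tube $|\im Z|\le\rho$. We shift the integration to
$\rr{2d}+iH$, where $|H|=\rho$ and $\sigma(H,X)=\rho|X|$. Since
$\Theta_{1/3}(Z)\lesssim\Theta_{1/3}(Y)+\Theta_{1/3}(Z-Y)$, this gives
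\begin{equation}\label{Eq:kY}
|k_Y(X)|\lesssim e^{-\rho|X|+\rho|Y|/2}\int e^{-|Z-Y|^2/4+C\Theta_{1/3}(Z)}\,dZ
\lesssim e^{-\rho|X|+C'\Theta_{1/3}(Y)}.
\end{equation}
The function $k_Y$ is entire, and the same estimate holds, with other constants,
for complex $X$ with bounded imaginary part.

We have $Tf=\int(f,\Phi_W)T\Phi_W\,d\mu(W)$ and
$T\Phi_W=\pi(W)(\tau_WT)\Phi$. Expanding $(\tau_WT)\Phi$ in the $\Phi_Y$ gives
$$
T=\iint K_{\tau_WT}(Y,0)\,\pi(W)R_Y\pi(W)^*\,d\mu(Y)\,d\mu(W).
$$
We therefore define
$$
a_T(X)=\iint K_{\tau_WT}(Y,0)\,k_Y(X-W)\,d\mu(Y)\,d\mu(W).
$$
By \eqref{Eq:FastKernel} and \eqref{Eq:kY}, the integrand is bounded by a constant
times
$$
C_0e^{h(X)}e^{-(\rho-r)|X-W|}e^{C'\Theta_{1/3}(Y)-\Theta_{1/2}(Y)/3},
$$
which is integrable in $(Y,W)$. So $a_T$ is real-analytic, (1) follows from
\eqref{Eq:Cov} and Fubini's theorem, and (3) follows by dominated convergence.
Assertion (2) holds because $\tau_W\tau_{W'}=\tau_{W+W'}$.

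The operator $\cE_\ell=U(\ell)$ satisfies \eqref{Eq:FastKernel}, and
$\tau_W\cE_\ell=e^{\ell(W)}\cE_\ell$. By (2), $a_{\cE_\ell}$ is a constant
multiple of $e^\ell$. The constant is determined by (1) and \eqref{Eq:Exp}, which
gives (4).
\end{proof}

The next theorem is a more precise form of Theorem \ref{Thm:Main}.

\begin{thm}\label{Thm:GroupToeplitz}
Let $r>0$, and let $\phi$ satisfy \eqref{Eq:Lower} with $\rho=r+1$. There are
$\ep,C>0$ such that for every $h\in\Lip_r$ with $\sup\delta_h\le\ep$ there are
real-analytic weights $a_t$, $|t|\le1$, with
$$
U(th)=\tp_\phi(a_t)\qquad\text{and}\qquad C^{-1}e^{th}\le a_t\le Ce^{th}.
$$
In particular, $\tp_\phi(a_t)\tp_\phi(a_{t'})=\tp_\phi(a_{t+t'})$ when
$|t|,|t'|,|t+t'|\le1$.
\end{thm}

\begin{proof}
Since $th$ satisfies the same hypotheses as $h$, it suffices to consider $t=1$.
Let $a^h=\re a_{U(h)}$. By Proposition \ref{Prop:Group}, Lemma
\ref{Lemma:Division} and the symmetry of $U(h)$, we have $U(h)=\tp_\phi(a^h)$ and
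$|a^h|\le Ce^h$.

Let $c_0=\min_{|\ell|\le r}1/c_\phi(\ell)>0$. We claim that $a^h\ge c_0e^h/2$ if
$\ep$ is small enough. Otherwise there are $h_n\in\Lip_r$ and $X_n$ such that
$\sup\delta_{h_n}\to0$ and $a^{h_n}(X_n)<c_0e^{h_n(X_n)}/2$. By Proposition
\ref{Prop:Group}(2) and Lemma \ref{Lemma:Division}(2), we may assume that $X_n=0$
and $h_n(0)=0$. By Lemma \ref{Lemma:Flat}, we may also assume that $h_n\to\ell$
with $|\ell|\le r$. Then Proposition \ref{Prop:Group}(2)--(4) and Lemma
\ref{Lemma:Division}(3),(4) give
$$
a^{h_n}(0)\to1/c_\phi(\ell)\ge c_0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\phi$ and $\ep$ be as in Theorem \ref{Thm:GroupToeplitz}. By
\eqref{Eq:Smoothing} there is an $h\in\Lip_r$ with $e^h\asymp\omega_0$ and
$\sup\delta_h\le\ep$. Put $a=a_1$ and $b=a_{-1}$. Then $\tp_\phi(a)=U(h)$ and
$\tp_\phi(b)=U(-h)$ are mutually inverse on $\Sigma_1$, and by duality on
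$\Sigma_1'$. They belong to $\cA_\lambda(\omega_0)$ and $\cA_\lambda(1/\omega_0)$,
respectively, for every $\lambda>0$. By Lemma \ref{Lemma:Classes}(1),
$$
\tp_\phi(a):M^{p,q}_{(\omega)}\to M^{p,q}_{(\omega/\omega_0)}
\qquad\text{and}\qquad
\tp_\phi(b):M^{p,q}_{(\omega/\omega_0)}\to M^{p,q}_{(\omega)}
$$
are continuous for every $\omega\in\PP_E$ and all $p,q\in(0,\infty]$.
\end{proof}

\begin{rem}
If $\mathscr B$ is an invariant BF-space in the sense of \cite{ACT}, then
convolution with $e^{-\lambda|\cdo|}$ is bounded on $\mathscr B$ for large
$\lambda$. In view of \eqref{Eq:Conv}, Theorem \ref{Thm:Main} therefore holds for
the spaces $M(\omega,\mathscr B)$ as well.
\end{rem}

\section{Lifting by Toeplitz operators with arbitrary windows}\label{sec5}

Throughout this section $\phi\in\Sigma_1\setminus0$ and $r>0$ are fixed, and
$\rho=4r$. Formula \eqref{Eq:Exp} suggests an approximate inverse of
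$\tp_\phi(e^h)$. For $h\in\Lip_r$ let $\ell_X$ be the differential of $h*\chi$ at
$X$, and put
$$
b_h(X)=\frac{e^{-h(X)}}{c_\phi(\ell_X)c_\phi(-\ell_X)},\qquad
D_h=I-\tp_\phi(b_h)\tp_\phi(e^h).
$$
Since $|\ell_X|\le r$, we have $b_h\asymp e^{-h}$ uniformly in $h$.

\begin{lemma}\label{Lemma:Parametrix}
The norms $\|D_h\|_{\rho+1,1}$ are bounded for $h\in\Lip_r$. For every $\nu>0$
there is an $\ep>0$ such that if $h\in\Lip_r$ and $\delta_h\le\ep$ on the ball with
center $Y$ and radius $1/\ep$, then
$$
|K_{D_h}(X,Y)|\le\nu\,w_\rho(X-Y)^{-1},\qquad X\in\rr{2d}.
$$
\end{lemma}

\begin{proof}
As in Lemma \ref{Lemma:Classes}(3), for every $\lambda>0$ we have
$$
|K_{\tp_\phi(b_h)}(X,Z)|\le Ce^{-h(Z)-\lambda|X-Z|},\qquad
|K_{\tp_\phi(e^h)}(Z,Y)|\le Ce^{h(Z)-\lambda|Z-Y|},
$$
where $C=C(\phi,r,\lambda)$. This gives the first assertion.

Suppose that the second assertion fails for $\ep=1/n$, with data $h_n,X_n,Y_n$,
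for every $n$. We have $\tau_WD_h=D_{h(\cdo+W)}$, and $D_h$ is unchanged when a
constant is added to $h$. So we may assume that $Y_n=0$ and $h_n(0)=0$. The points
$X_n$ are bounded by the first assertion. Passing to a subsequence, we get
$X_n\to X$ and, by Lemma \ref{Lemma:Flat}, $h_n\to\ell$ locally uniformly. Then
$b_{h_n}\to b_\ell$ pointwise, and dominated convergence gives
$K_{D_{h_n}}(X_n,0)\to K_{D_\ell}(X,0)$. But
$D_\ell=I-\cE_{-\ell}\cE_\ell=0$ by \eqref{Eq:Exp}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Flat}]
Choose $\nu>0$ such that $C_d^2\nu\|I\|_{\rho,1}\le\frac12$, and let $\ep$ be
given by Lemma \ref{Lemma:Parametrix}. Let $h$ be as in the theorem, and put
$T=\tp_\phi(e^h)$. There is a ball $\Omega$ such that the estimate in Lemma
\ref{Lemma:Parametrix} holds for all $Y\notin\Omega$. We write $D_h=D_1+D_2$, where
$$
D_1=D_h\tp_\Phi(1-1_\Omega),\qquad D_2=D_h\tp_\Phi(1_\Omega).
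$$
The kernels of $D_1$ and $D_2$ are the integrals of $K_{D_h}(X,Z)K_I(Z,Y)$ over
$Z\notin\Omega$ and over $Z\in\Omega$, respectively. Hence
$$
\|D_1\|_{\rho,1}\le C_d\nu\|I\|_{\rho,1},\qquad
|K_{D_2}(X,Y)|\lesssim w_\rho(X)^{-1}w_\rho(Y)^{-1}.
$$
By Lemma \ref{Lemma:Classes}(2), the Neumann series for $J=(I-D_1)^{-1}$ converges
in $\cA_\rho(1)$. Put $S=J\tp_\phi(b_h)\in\cA_\rho(e^{-h})$ and $\cR=JD_2$. Then
\begin{equation}\label{Eq:TwoSided}
ST=I-\cR,\qquad TS^*=I-\cR^*,\qquad
|K_\cR(X,Y)|\lesssim w_\rho(X)^{-1}w_\rho(Y)^{-1}.
\end{equation}

Next we use an observation from \cite{GT1}. With $\vartheta=e^{h/2}$, the form
$(Tf,g)$ is an inner product on $M^2_{(\vartheta)}$ which defines an equivalent
norm. By the Riesz representation theorem, $T$ is an isomorphism from
$M^2_{(\vartheta)}$ onto $M^2_{(1/\vartheta)}$. Let $G$ be its inverse. By
\eqref{Eq:TwoSided} we have $G=S+\cR G$ and $G=S^*+G\cR^*$ on $\Sigma_1$, so
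$$
G=S+\cR S^*+\cR G\cR^* .
$$
The first two terms belong to $\cA_{\rho-r}(e^{-h})$ by Lemma
\ref{Lemma:Classes}(2). So does the third, because
\begin{multline*}
|K_{\cR G\cR^*}(X,Y)|=|(G\cR^*\Phi_Y,\cR^*\Phi_X)|
\lesssim\|\cR^*\Phi_Y\|_{M^2_{(1/\vartheta)}}\|\cR^*\Phi_X\|_{M^2_{(1/\vartheta)}}\\
\lesssim w_\rho(X)^{-1}w_\rho(Y)^{-1}\lesssim e^{-h(Y)}w_{\rho-r}(X-Y)^{-1}.
\end{multline*}

Thus $G\in\cA_{3r}(e^{-h})$ and $K_G\circ K_T=K_T\circ K_G=K_I$. If
$\omega\in\PP_{[r]}$, then Lemma \ref{Lemma:Classes} shows that
$$
T:M^{p,q}_{(\omega)}\to M^{p,q}_{(\omega e^{-h})}\qquad\text{and}\qquad
G:M^{p,q}_{(\omega e^{-h})}\to M^{p,q}_{(\omega)}
$$
are continuous. By the kernel identities and Fubini's theorem they are mutually
inverse.
\end{proof}

\begin{cor}\label{Cor:Flat}
Let $\phi\in\Sigma_1\setminus0$ and $\omega,\omega_0\in\PP_E$.
\begin{enumerate}
\item Let $h_R$ be as in \eqref{Eq:Smoothing}. For all large $R$, the operator
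$\tp_\phi(e^{h_R})$ is an isomorphism from $M^{p,q}_{(\omega)}$ onto
$M^{p,q}_{(\omega/\omega_0)}$ for all $p,q\in(0,\infty]$.

\item If $\log\omega_0$ is Lipschitz and $\delta_{\log\omega_0}(X)\to0$ as
$|X|\to\infty$, then the same is true for $\tp_\phi(\omega_0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{Thm:Flat} with $r$ so large that $\omega\in\PP_{[r]}$ and that
$h_R$, respectively $\log\omega_0$, belongs to $\Lip_r$.
\end{proof}

\section{Examples and counterexamples}\label{sec6}

\begin{example}
If $h(X)=t|X|$ with $t\in\mathbf R$, then $\delta_h(X)=O(1/|X|)$. Hence
$\tp_\phi(e^{t|\cdo|})$ is an isomorphism from $M^{p,q}_{(\omega)}$ onto
$M^{p,q}_{(\omega e^{-t|\cdo|})}$ for every $\phi\in\Sigma_1\setminus0$, every
$\omega\in\PP_E$ and all $p,q\in(0,\infty]$. In particular, it maps
$M^{p,q}_{(e^{t|\cdo|})}$ onto $M^{p,q}$.
\end{example}

For the negative results we consider the estimates
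\begin{equation}\label{Eq:Below}
\|\tp_\Phi(a)f\|_{M^2_{(e^{\lambda\xi_1})}}\ge
c_\lambda\|f\|_{M^2_{(ae^{\lambda\xi_1})}},\qquad
f\in\Sigma_1,\ \lambda\in\mathbf R,
\end{equation}
with constants $c_\lambda>0$. They hold if $\tp_\Phi(a)$ lifts all moderate
weights. We write $\gamma(t)=\pi^{-1/2}e^{-t^2}$ for $t\in\mathbf C$.

\begin{prop}\label{Prop:Rigid}
If $a\in\PP_E$ depends only on $x_1$ and satisfies \eqref{Eq:Below}, then
$a=Ce^{cx_1}$ almost everywhere, for some constants $C$ and $c$.
\end{prop}

\begin{proof}
The operator $\tp_\Phi(a)$ is multiplication by $m(y_1)$, where $m=a*\gamma$ is an
entire function of order at most $2$. For $f\in\Sigma_1$ put
$g=f(\cdo-i\lambda e_1)$. A shift of contour gives
$$
|\cV f(x,\xi)|e^{\lambda\xi_1}=e^{\lambda^2/2}|\cV g(x,\xi-\lambda e_1)|.
$$
By Plancherel's theorem, for every moderate weight $b=b(x_1)$,
$$
\|f\|_{M^2_{(be^{\lambda\xi_1})}}^2=C_\lambda\int|g(y)|^2(b^2*\gamma)(y_1)\,dy,
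$$
where $C_\lambda$ does not depend on $b$. Since $g\in\Sigma_1$ is arbitrary,
\eqref{Eq:Below} gives
$$
|m(t-i\lambda)|^2\ge c_\lambda^2(a^2*\gamma)(t)>0,\qquad t,\lambda\in\mathbf R .
$$
So $m$ has no zeros. By Hadamard's theorem, $\log m$ is a polynomial of degree at
most $2$. On the real axis it is real and grows at most linearly, so it has degree
at most $1$. Hence $u*\gamma=0$, where $u(t)=a(t)-Ce^{ct}$ for suitable $C$ and
$c$. This means that the Fourier-Laplace transform of $u\gamma$ vanishes, and so
$u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Radial}]
The condition is sufficient by Corollary \ref{Cor:Flat}(2). Conversely, suppose
that \eqref{Eq:Below} holds for $a=e^h$, and that $\delta_h(X_n)\ge\ep>0$ with
$|X_n|\to\infty$. Since $h$ is radial, we may assume that $X_n=(|X_n|e_1,0)$. By
\eqref{Eq:Cov}, the estimates \eqref{Eq:Below} hold with the same constants for
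$a=e^{h_n}$, where $h_n=h(X_n+\cdo)-h(X_n)$.

A subsequence of $h_n$ converges locally uniformly to a Lipschitz function
$h_\infty$. This limit depends only on $x_1$, because $|X_n+X|-|X_n|\to x_1$. By
dominated convergence, \eqref{Eq:Below} holds for $a=e^{h_\infty}$. Thus $h_\infty$
is linear by Proposition \ref{Prop:Rigid}, which contradicts
$\delta_{h_\infty}(0)\ge\ep$.
\end{proof}

\begin{example}\label{Ex:Fail}
Let $\omega_0$ be $1+|x_1|$, $2+\cos x_1$ or $2+\cos|X|$. By Proposition
\ref{Prop:Rigid} and Theorem \ref{Thm:Radial}, there is an $\omega\in\PP_E$ such
that $\tp_\Phi(\omega_0)$ is not an isomorphism from $M^2_{(\omega)}$ onto
$M^2_{(\omega/\omega_0)}$.

For $\omega_0=1+|x_1|$, the same is true for every equivalent weight which depends
only on $x_1$, and in particular for every $e^{h_R}$. So $R$ in Corollary
\ref{Cor:Flat}(1) has to depend on $\omega$, and the conclusion of Theorem
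\ref{Thm:GroupToeplitz} fails for the Gaussian window.
\end{example}

\appendix

\section{Proof of Proposition \ref{Prop:Window}}

The ambiguity function of a tensor product is the product of the ambiguity
functions of the factors. So we may assume that $d=1$.

\subsection{The window}
For $N\ge\max(3,\rho)$ and real $y$ let
$$
L(y)=(\log(N+|y|))^{1/3},\qquad
E_0(y)=\exp\int_0^y\frac{dv}{L(v)},\qquad B_0(y)=N\int_0^yL(v)\,dv .
$$
With $\gamma(t)=\pi^{-1/2}e^{-t^2}$ we define the entire functions
$$
E=E_0*\gamma,\qquad B=B_0*\gamma,\qquad\phi=e^{B-E}.
$$
We shall prove that $\phi$ has the required properties when $N$ is large.

We have $L\ge1$, and both $|L'(y)|$ and $|(1/L)'(y)|$ are at most $1/(N+|y|)$. In
particular $|B_0''|\le1$. There is an absolute constant $C$ such that for real $y$
and $\tau$,
\begin{align}
\Big|\frac{E(y+i\tau)}{E_0(y)}-\exp\Big(\frac{i\tau}{L(y)}+\frac1{4L(y)^2}\Big)\Big|
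&\le\frac{Ce^{\tau^2}}{N+|y|},\label{Eq:E}\\
|B(y+i\tau)-B_0(y)-i\tau B_0'(y)|&\le Ce^{\tau^2}.\label{Eq:B}
\end{align}
Indeed, $E(y+i\tau)=\int E_0(y+v)\gamma(i\tau-v)\,dv$, where
$|\gamma(i\tau-v)|=e^{\tau^2}\gamma(v)$. Taylor's formula for $\log E_0$, together
with $N+|y|\le(N+|y+v'|)(1+|v|)$ for $|v'|\le|v|$, gives
$$
\Big|\frac{E_0(y+v)}{E_0(y)}-e^{v/L(y)}\Big|\le\frac{v^2(1+|v|)e^{|v|}}{N+|y|}.
$$
Since $\int e^{\lambda v}\gamma(i\tau-v)\,dv=e^{i\lambda\tau+\lambda^2/4}$, we obtain
\eqref{Eq:E}. The estimate \eqref{Eq:B} follows in the same way from
$|B_0''|\le1$.

Consider a fixed horizontal strip. As $y\to+\infty$, we have
$E(y+i\tau)/E_0(y)\to1$, with $E_0(y)\ge e^{y/L(y)}$ and $B_0(y)\le NyL(y)$. As
$y\to-\infty$, the function $E$ is bounded and $B_0(y)/|y|\to-\infty$. So $\phi$
decays faster than every exponential in the strip, and $\phi\in\Sigma_1$.

\subsection{Reduction to a saddle point estimate}
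Since $\phi$ is real on $\mathbf R$, the function $A_\phi(x,\xi)$ is even in $x$,
and
$$
A_\phi(x,\xi)=e^{ix\xi/2}J(x,-i\xi),\qquad
J(x,s)=\int_{\mathbf R}\phi(t)\phi(t-x)e^{st}\,dt .
$$
In the tube we have $|e^{ix\xi/2}|\ge e^{-\rho(|x|+|\xi|)/2}$. Moreover,
$J(\overline x,\overline s)=\overline{J(x,s)}$. It therefore suffices to prove that
\begin{equation}\label{Eq:Goal}
|J(x,s)|\ge e^{-CM(\log M)^{1/3}},\qquad M=3+|x|+|s|,
\end{equation}
when $x=x_1+ix_2$, $x_1\ge0$, $|x_2|\le\rho$, $|\re s|\le\rho$ and $\im s\ge0$.

We have $J=\int e^{G-F}\,dt$, where
$$
F(t)=E(t)+E(t-x),\qquad G(t)=B(t)+B(t-x)+st .
$$
For real $y$ we also put
\begin{gather*}
F_0(y)=E_0(y)+E_0(y-x_1),\qquad G_0(y)=B_0(y)+B_0(y-x_1)+y\re s,\\
\zeta(y)=G_0'(y)+i\im s .
\end{gather*}
Then $G_0'\ge N$ and $|G_0''|\le2$. We have $F_0(0)\le2<L(0)|\zeta(0)|$, while
$F_0(y)>L(y)|\zeta(y)|$ for large $y$. So we can choose $y_0>0$ such that
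$$
\Lambda\equiv F_0(y_0)=L_0|\zeta(y_0)|,\qquad\text{where }L_0=L(y_0).
$$
Since $E_0$ is increasing, and $L$ is increasing on $[0,\infty)$,
\begin{equation}\label{Eq:Lambda}
\Lambda\ge NL_0,\qquad\Lambda/2\le E_0(y_0)\le\Lambda,\qquad E_0(y_0)\ge e^{y_0/L_0}.
\end{equation}

\begin{lemma}\label{Lemma:Saddle}
If $N$ is large enough, depending only on $\rho$, then
$|J(x,s)|\ge e^{G_0(y_0)-2\Lambda}$ for all $x$ and $s$ as above.
\end{lemma}

The lemma implies \eqref{Eq:Goal}. To see this, fix such an $N$. Then
$$
G_0(y_0)\ge G_0(0)\ge-NML(M),\qquad
e^{y_0/L_0}\le\Lambda\le L_0\big(M+2NL(y_0+M)\big).
$$
If $y_0\ge M$, the last two inequalities bound $y_0$ by a constant which depends
only on $N$. Thus $y_0\lesssim M$ in all cases, and
$\Lambda\lesssim M(\log M)^{1/3}$.

\subsection{Proof of Lemma \ref{Lemma:Saddle}}
Suppose that the estimate fails along a sequence $(N,x,s)=(N_n,x_n,s_n)$ with
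$N_n\to\infty$. We suppress the index $n$, and $o(\cdo)$ refers to $n\to\infty$.
Note that $\inf L\to\infty$ and $\Lambda\to\infty$. Passing to a subsequence, we may
assume that
$$
\arg\zeta(y_0)\to\theta\in[0,\pi/2],\qquad x_1/L_0\to\kappa\in[0,\infty].
$$

\emph{Step 1: uniform approximations.} By \eqref{Eq:Lambda},
$e^{L_0^3}=N+y_0\le\Lambda+L_0\log\Lambda\le\Lambda^3$. Hence, for each fixed $C$,
\begin{equation}\label{Eq:Small}
e^{CL_0^2}=o(\Lambda),\qquad |\zeta(y_0)|=\Lambda/L_0=o(\Lambda).
\end{equation}
We claim that, uniformly for $y\in\mathbf R$ and $|\tau|\le CL_0$,
$$
E(y+i\tau)=E_0(y)\big(e^{i\tau/L(y)}+o(1)\big)+o(\Lambda).
$$
If $N+|y|\ge(N+y_0)/2=e^{L_0^3}/2$, this is immediate from \eqref{Eq:E}. Otherwise
$y_0>N$ and $y\le y_0/2$. Then $y_0\ge e^{L_0^3}/2$ and
$E_0(y)\le\Lambda e^{-y_0/(2L_0)}$, so that $E_0(y)e^{\tau^2}=o(\Lambda)$. The claim
again follows from \eqref{Eq:E}.

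Using also $|x_2|\le\rho$, \eqref{Eq:B} and \eqref{Eq:Small}, we obtain in the same
range
\begin{align}
F(y+i\tau)&=E_0(y)e^{i\tau/L(y)}+E_0(y-x_1)e^{i\tau/L(y-x_1)}
+o(F_0(y)+\Lambda),\label{Eq:F}\\
G(y+i\tau)&=G_0(y)+iy\im s+i\tau\zeta(y)-ix_2B_0'(y-x_1)+o(\Lambda).\label{Eq:G}
\end{align}
In particular,
\begin{equation}\label{Eq:ReG}
\re G(y+i\tau)=G_0(y)-\tau\im s+o(\Lambda).
\end{equation}

\emph{Step 2: the limiting phase.} Define the entire functions
$$
\psi_n(u)=\Lambda^{-1}\big((G-F)(y_0+L_0u)-G_0(y_0)-iy_0\im s\big).
$$
Then
\begin{equation}\label{Eq:J}
|J(x,s)|=L_0e^{G_0(y_0)}\Big|\int_{\mathbf R}e^{\Lambda\psi_n(u)}\,du\Big| .
\end{equation}
Let $u=\alpha+i\beta$ stay in a bounded set, and put $y=y_0+L_0\alpha$ and
$\tau=L_0\beta$. Since $|L'|\le1/N$, we have $L/L_0\to1$ uniformly within distance
$O(L_0)$ of $y_0$. Therefore $E_0(y)=E_0(y_0)(e^\alpha+o(1))$ and
$$
E_0(y-x_1)=E_0(y_0)(e^{\alpha-\kappa}+o(1)).
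$$
For $\kappa=\infty$ the last formula holds with $e^{-\kappa}=0$, by the
monotonicity of $E_0$. It follows that $\Lambda=E_0(y_0)(1+e^{-\kappa}+o(1))$, and
by \eqref{Eq:F},
\begin{equation}\label{Eq:FLocal}
F_0(y)=\Lambda(e^\alpha+o(1)),\qquad F(y+i\tau)=\Lambda(e^u+o(1)).
\end{equation}
Furthermore, $\zeta(y)=\zeta(y_0)+O(L_0)$ and
$0\le B_0'(y-x_1)\le G_0'(y)+\rho=o(\Lambda)$. So \eqref{Eq:G} gives
$$
G(y+i\tau)-G_0(y_0)-iy_0\im s=L_0\zeta(y_0)u+o(\Lambda).
$$
We conclude that
$$
\psi_n(u)\to\psi(u)=e^{i\theta}u-e^u\qquad\text{locally uniformly on }\mathbf C .
$$
The function $\psi$ has a non-degenerate critical point at $i\theta$, and
$$
m_\theta\equiv\re\psi(i\theta)=-\cos\theta-\theta\sin\theta\in[-\pi/2,-1].
$$

\emph{Step 3: the contour.} Let $\Gamma$ be the curve $u=\alpha+i\beta(\alpha)$,
where $\beta=2\theta$ for $\alpha\le-\theta$, $\beta=\theta-\alpha$ for
$|\alpha|\le\theta$, and $\beta=0$ for $\alpha\ge\theta$. Since $\phi$ decays in
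horizontal strips, we may replace $\mathbf R$ by $\Gamma$ in \eqref{Eq:J}.

Consider $\re\psi=\alpha\cos\theta-\beta\sin\theta-e^\alpha\cos\beta$ on $\Gamma$ as
a function of $\alpha$. For $\alpha<-\theta$ its derivative is
$\cos\theta-e^\alpha\cos2\theta>0$. For $\alpha>\theta$ its derivative is
$\cos\theta-e^\alpha<0$. For $|\alpha|<\theta$ its second derivative is
$-2e^\alpha\sin(\theta-\alpha)<0$, and the first derivative vanishes at $\alpha=0$.
Thus $\re\psi$ attains its maximum on $\Gamma$ only at $i\theta$.

Near that point, $\Gamma$ is the line $i\theta+z_\theta v$, $v\in\mathbf R$, where
$z_\theta=1-i$ if $\theta>0$, and $z_0=1$. In both cases
$\re(z_\theta^2\psi''(i\theta))<0$.

\emph{Step 4: the tails.} Fix $\alpha_0\ge3$ such that
$$
\tfrac14e^{\alpha(1+\alpha)^{-1/3}}\ge\alpha^2+2\alpha+1\qquad\text{for }
\alpha\ge\alpha_0 .
$$
First let $u=\alpha\ge\alpha_0$ and $y=y_0+L_0\alpha$. Since $L_0\le N+y_0$, we have
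$L(y)^3\le L_0^3+\log(1+\alpha)\le L_0^3(1+\alpha)$. By \eqref{Eq:F} and
\eqref{Eq:Lambda},
$$
\re F(y)\ge\tfrac12E_0(y)-o(\Lambda)\ge
\tfrac14\Lambda e^{\alpha(1+\alpha)^{-1/3}}-o(\Lambda).
$$
Also, $G_0(y)-G_0(y_0)\le L_0\alpha G_0'(y_0)+L_0^2\alpha^2\le\Lambda(\alpha+\alpha^2)$.
By \eqref{Eq:ReG} we get $\re\psi_n(\alpha)\le-\alpha$ for large $n$. So this tail
contributes at most $e^{-3\Lambda}$ to the integral.

Next let $u=\alpha+2i\theta$ with $\alpha\le-\alpha_0$, and put
$y_1=y_0-L_0\alpha_0$. By \eqref{Eq:F}, \eqref{Eq:FLocal} and the monotonicity of
$F_0$,
$$
|F(y_0+L_0u)|\le2F_0(y_1)+o(\Lambda)=\Lambda(2e^{-\alpha_0}+o(1)).
$$
We have $G_0(y_1)-G_0(y_0)=-\Lambda(\alpha_0\cos\theta+o(1))$ and
$L_0\im s=\Lambda(\sin\theta+o(1))$. Since $G_0'\ge1$, \eqref{Eq:ReG} gives
$$
\Lambda\re\psi_n(u)\le
\Lambda\big(2e^{-\alpha_0}-\alpha_0\cos\theta-2\theta\sin\theta+o(1)\big)
-(|\alpha|-\alpha_0).
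$$
Here $2e^{-\alpha_0}<\frac14$ and
$-\alpha_0\cos\theta-2\theta\sin\theta\le2m_\theta\le m_\theta-1$. So for large $n$
this tail contributes at most $e^{\Lambda(m_\theta-1/2)}$.

\emph{Step 5: the central part.} Let $\Gamma_0$ be the part of $\Gamma$ where
$|\alpha|\le\alpha_0$. By Hurwitz' theorem, $\psi_n$ has a critical point $u_n$ with
$u_n\to i\theta$. We replace $\Gamma_0$ by its translate $\Gamma_0+u_n-i\theta$,
joined to the end points of $\Gamma_0$ by two segments of length $o(1)$.

The functions $\psi_n$ converge to $\psi$ locally uniformly, together with all
derivatives. By Step 3 there are therefore $c,v_0>0$ such that for large $n$,
$$
\re\big(\psi_n(u_n+z_\theta v)-\psi_n(u_n)\big)\le-cv^2,\qquad|v|\le v_0,
$$
and $\re\psi_n\le m_\theta-c$ on the rest of the new path. Rescaling $v$ by
$\Lambda^{-1/2}$ and using dominated convergence, we find
$$
\int_{\Gamma_0}e^{\Lambda\psi_n}\,du=\Lambda^{-1/2}e^{\Lambda\psi_n(u_n)}
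\Big(z_\theta\int_{\mathbf R}e^{z_\theta^2\psi''(i\theta)v^2/2}\,dv+o(1)\Big).
$$
The Gaussian integral is non-zero, and $\re\psi_n(u_n)\to m_\theta$. Together with
Step 4 this gives
$$
\Lambda^{-1}\log\Big|\int_\Gamma e^{\Lambda\psi_n}\,du\Big|\to m_\theta>-2 .
$$
By \eqref{Eq:J}, the estimate in the lemma holds for large $n$, contrary to our
assumption. This proves Lemma \ref{Lemma:Saddle} and Proposition
\ref{Prop:Window}.\qed

\end{document}
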